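\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\hat\nabla}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries Betti numbers and intrinsic volumes of excursion sets of Poisson shot noise processes}
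\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove a joint central limit theorem for the Betti numbers, the persistent Betti numbers and the intrinsic volumes of excursion sets of smooth Poisson shot noise processes on $\R^d$. The kernels may change sign and have unbounded support. They only have to decay, together with their derivatives, like $|x|^{-\alpha}$ for some $\alpha>d$, and this range of exponents is optimal. We assume neither a density of the field nor any percolation property. For power-law kernels the theorem holds at every level. We also derive the asymptotics of the expectation and the variance, and show under a mild condition that every Betti number has positive asymptotic variance. The main tool is a two-parameter quantitative Sard theorem, which replaces the Kac--Rice formula. The results on Betti numbers extend to concave kernels with polyconvex excursion sets.
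\end{abstract}

\section{Introduction and model}
\subsection{General introduction}
A Poisson shot noise process arises by attaching a kernel to each point of a Poisson process and summing these kernels. Such fields describe, for instance, interference in wireless networks and random textures (see \cite{BB09,BD16}). A field $f$ is often analysed through its excursion sets
\[
Z_u(f)=\{x\in\R^d:f(x)\geq u\},\qquad u\in\R.
\]
One records their volume, surface area and Euler characteristic, their numbers of components and holes, and the persistence of these features as $u$ varies. To use these quantities in statistics, one has to know how they fluctuate in large observation windows.

For shot noise, the literature concentrates on additive functionals. A central limit theorem for the excursion volume is proved in \cite{BST12}. Quantitative versions for volume and perimeter are given in \cite{L19,LPY22}, and \cite{L19} also treats the Euler characteristic of piecewise constant planar fields. Trapp \cite{T24}, whose paper is our starting point, proves central limit theorems with rates for all translation invariant, additive and locally bounded functionals. For this the kernels have to be non-negative and concave on compact convex supports, which makes the excursion sets polyconvex.

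The number of components and the other Betti numbers are not additive, and they are not determined locally. Their asymptotic normality is known for \v{C}ech complexes and Boolean models \cite{YSA17,HST18,Pa}. For Gaussian fields, Beliaev, McAuley and Muirhead \cite{BMM24} proved it for the number of components. Hirsch and Lachi\`eze-Rey \cite{HL24} obtained a functional limit theorem for Betti numbers, at levels away from the percolation threshold and for kernels with decay exponent larger than $255d^2$. McAuley \cite{M26} reached integrable covariances for a class of functionals that contains the number of components and the Euler characteristic, but not the higher Betti numbers. Apart from the Boolean model, we know of no central limit theorem for any Betti number of a shot noise excursion set in dimension $d\ge2$.

We prove such a theorem in every dimension. It holds jointly for all Betti numbers, persistent Betti numbers and intrinsic volumes, and it allows every polynomial decay for which the series defining the field converges absolutely. The level may be subcritical, critical or supercritical, and the topology of unbounded components is counted as well.

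The rest of this section describes the model and the obstacles to a proof. Section 2 collects topological and probabilistic preliminaries. The main results are stated in Section 3 and proved in Section 4. The appendix contains the proof of the quantitative Sard theorem.

\subsection{A model with smooth kernels}
Let $(\MM,\Q)$ be a probability space and let $\gamma>0$. Let $\eta$ be a Poisson process on $\XX=\R^d\times[0,1]\times\MM$ with intensity measure $\lambda=\gamma\lambda_d\otimes\lambda_1\otimes\Q$, where $\lambda_d$ is Lebesgue measure. The kernels $g_m:\R^d\times[0,1]\to\R$ are smooth in $(x,a)$ and measurable in $m$. They need not depend on $a$, which only serves to include continuous marks in the conditions below. For $z=(y,a,m)\in\XX$ and a configuration $\xi$ in $\XX$ we put
\[
g_z(x)=g_m(x-y,a),\qquad f_\xi(x)=\sum_{z\in\xi}g_z(x).
\]
We write $\nabla$ for derivatives in $x$ and $\hn$ for derivatives in $(x,a)$. Our standing assumption is that, for some $\alpha>d$ and all $k,p\in\N$,
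\begin{equation}\label{eq:A}
\int_\MM A_k(m)^p\,\Q(\dd m)<\infty,\quad\text{where}\quad A_k(m)=\max_{0\le j\leq k}\ \sup_{x,a}\,(1+|x|)^{\alpha}|\hn^jg_m(x,a)|.
\end{equation}
The exponent $\alpha=d$ cannot be allowed, since $f_\eta\equiv\infty$ for the kernel $(1+|x|^2)^{-d/2}$.

The sets $Q_w=w+[0,1]^d$, $w\in\Z^d$, are called \emph{lattice cubes}. Splitting $\eta$ along these cubes and using Minkowski's inequality gives, for every lattice cube $Q$ and $r\geq0$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{z\in\eta:\,\dist(y,Q)\geq r}A_k(m)(1+\dist(y,Q))^{-\alpha}\Big\|_{L^p}\leq C_{k,p}(1+r)^{d-\alpha}.
\end{equation}
Let $\mathcal A_k(Q)$ be one plus this sum for $r=0$. Up to a constant, it bounds the first $k$ derivatives of $f_\eta$ within a fixed distance of $Q$. In particular, $f_\eta$ is almost surely smooth.

A smooth kernel can have an excursion set with infinitely many components, so the level cannot be completely arbitrary. We call $u\in\R$ \emph{admissible} if at least one of the following conditions holds.
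\begin{itemize}
\item[(H)] \emph{The tails are not too light.} There are $s\in(0,d)$, $r_0>0$ and $\MM_0\subseteq\MM$ with $\Q(\MM_0)>0$ such that $|\hn g_m(x,a)|\geq\exp(-|x|^s)$ for all $m\in\MM_0$, $|x|\geq r_0$ and $a\in[0,1]$.
\item[(N)] \emph{The level is not a sum of critical values.} There are $K_0,\nu>0$ and a set $\mathcal V\subseteq\R$ containing $0$ such that $\dist(g_m(x,a),\mathcal V)\leq K_0|\hn g_m(x,a)|^\nu$ for all $x,a,m$. Moreover, $u$ is not in the closure $\Sigma$ of the set of finite sums of elements of $\mathcal V$.
\item[(G)] \emph{The level is generic.} We have $\alpha>2d$, and $u$ lies outside a Lebesgue null set $\mathcal N$ which depends only on the model and is defined in Section \ref{sec:small}.
\end{itemize}
Under (H) every level is admissible. Condition (G) asks nothing of the kernels beyond \eqref{eq:A}.

\begin{example}
\begin{enumerate}[label=\alph*)]
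\item Condition (H) holds for the kernel $(1+|x|^2)^{-\alpha/2}$ with $\alpha>d$, for $\exp(-\sqrt{1+|x|^2})$ if $d\geq2$, and for $\exp(-|x|^2)$ if $d\geq3$. These kernels may be multiplied by any non-zero random amplitude with finite moments.
\item The singular path loss kernel $|x|^{-\alpha}$ with $\alpha>d$ is covered at any finite set of levels. Indeed, we can smooth it in the region where it exceeds these levels without changing the excursion sets.
\item In every dimension, $\exp(-|x|^2)$ and $\exp(1-(1-|x|^2)^{-1})\one\{|x|<1\}$ satisfy (N) with $\mathcal V=\{0,1\}$ for all $u\notin\N_0$.
\item If $\MM=\R$ and $g_m(x,a)=am\,g(x)$, then $|g_m|\leq|\partial_ag_m|$. So (N) holds with $\mathcal V=\{0\}$ for all $u\neq0$, whatever the shape $g$. By Khintchine's representation, $am$ can have any law that is unimodal at $0$, for example a centred Gaussian or an exponential law.
\end{enumerate}
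\end{example}

A \emph{window} $W$ is a finite union of lattice cubes. We write $|W|$ for its volume, $[W]=\{w:Q_w\subseteq W\}$, and $\Lambda_r=[-r,r]^d$ for $r\in\N$. Limits as $W\uparrow\R^d$ refer to the windows ordered by inclusion. Throughout, $(W_n)$ is a sequence of windows such that $|W_n|\to\infty$ and only $o(|W_n|)$ lattice cubes meet $\partial W_n$. An example is $W_n=\Lambda_n$.

\subsection{Comparison to Gaussian fields and the polyconvex model}
As in \cite{P01,BMM24}, we resample the input in one cube and study the effect on the functional. At distance $r$ the field changes by about $r^{-\alpha}$. This can alter the topology only in cubes where the field is that close to having a critical point at level $u$. We must therefore bound the probability of this event and the amount of topology in such a cube.

For Gaussian fields, both bounds come from joint densities of the field and its derivatives, through the Kac--Rice formula and Bulinskaya's lemma \cite{NS16,BMM24}. Shot noise often has no such densities. For example, where a single deterministic kernel is active, $(f_\eta(x),\nabla f_\eta(x))$ lies in a fixed null set of $\R^{d+1}$. In the polyconvex model of \cite{T24}, one instead uses convexity and the fact that only finitely many kernels meet a cube. Neither property is available here.

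Our substitute is to move individual points of $\eta$. A quantitative Sard theorem shows that only few positions of a point produce an almost critical point at level $u$, regardless of where the other points are. Moving one point suffices for $\alpha>2d$. To reach $\alpha>d$ we move two points at once, and show that the probability bounds for two distant cubes multiply.

\section{Preliminaries}
Constants $c,C>0$ may change from line to line. We put $\|f\|_{k,A}=\max_{0\le j\leq k}\sup_A|\nabla^jf|$ and fix a finite set $U\subset\R$ of levels.

\subsection{Topological functionals and intrinsic volumes}
We use Alexander--Spanier cohomology with compact supports and coefficients in a fixed field. For a locally closed set $Y\subseteq\R^d$ let $h^i(Y)=\dim H^i_c(Y)$, $h=\sum_ih^i$ and $\chi=\sum_i(-1)^ih^i$. If $Y'$ is closed in $Y$, there is a natural exact sequence
\begin{equation}\label{eq:les}
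\cdots\to H_c^i(Y\setminus Y')\to H^i_c(Y)\to H^i_c(Y')\xrightarrow{\ \partial^i\ }H_c^{i+1}(Y\setminus Y')\to\cdots.
\end{equation}
Hence each of $h(Y)$, $h(Y')$ and $h(Y\setminus Y')$ is at most the sum of the other two. If they are finite, then $|h^i(Y)-h^i(Y')|\leq h(Y\setminus Y')$ and $\chi(Y)=\chi(Y')+\chi(Y\setminus Y')$.

For compact $Y$, the $i$-th Betti number is $\beta_i(Y)=h^i(Y)$. Write $Z_u=Z_u(f)$. For $u\geq u'$, the persistent Betti number $\beta_i^{u,u'}$ in the window $W$ is the rank of the restriction map $H^i(Z_{u'}\cap W)\to H^i(Z_u\cap W)$. For $u=u'$ it equals $\beta_i(Z_u\cap W)$. By \eqref{eq:les},
\begin{equation}\label{eq:pers}
h^i((Z_{u'}\setminus Z_u)\cap W)=\beta_i(Z_{u'}\cap W)-\beta_i^{u,u'}+\beta_{i-1}(Z_u\cap W)-\beta_{i-1}^{u,u'}.
\end{equation}
We define the intrinsic volumes by Crofton's formula
\[
V_j(Z_u\cap W)=\int\chi(Z_u\cap W\cap E)\,\mu_{d-j}(\dd E),\qquad j=0,\dots,d.
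\]
Here $\mu_n$ is the suitably normalised motion invariant measure on $n$-dimensional flats, and $\mu_d$ is the unit mass at $\R^d$. For a compact smooth domain this gives the volume and the usual curvature integrals over the boundary \cite{F59}. We put $\mu=\mu_0+\dots+\mu_d$.

Let $\mathcal C(U)$ be the vector space of functionals $\Phi(f,W)$ spanned by the persistent Betti numbers and the intrinsic volumes with levels in $U$.

A \emph{piece} is a non-empty set $P=Q\cap E$, where $Q$ is a lattice cube and $E$ is a flat. It is a convex polytope with at most $3^d$ faces, including $P$ itself. For a face $\tau$, let $\tau^\circ$ be its relative interior and $\pi_\tau$ the orthogonal projection onto its direction space. We define
\[
\varrho_P(f)=\min_\tau\min_{x\in\tau}\max\{\dist(f(x),U),|\pi_\tau\nabla f(x)|\},\qquad
b_P(f)=1+\sum_{u\in U}\sum_\tau h(Z_u(f)\cap\tau^\circ),
\]
where $\tau$ runs over the faces of $P$. The number $b_P$ measures the amount of topology in $P$. The next lemma, a standard isotopy argument, shows that $\varrho_P$ measures its stability.

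\begin{lemma}\label{lem:iso}
Let $K$ be a piece or a window, and let $f_0,f_1$ be smooth. Assume that $\|f_0-f_1\|_{1,P}<\varrho_P(f_0)$ for $P=K$ in the first case, and for all lattice cubes $P\subseteq K$ in the second. Then some homeomorphism of $K$ maps each face of these $P$ onto itself and maps $Z_u(f_0)\cap K$ onto $Z_u(f_1)\cap K$ for all $u\in U$.
\end{lemma}
\begin{proof}
Let $f_t=(1-t)f_0+tf_1$ and $\mathcal L=\{(x,t)\in K\times[0,1]:f_t(x)\in U\}$. If $(x,t)\in\mathcal L$ and $x\in\tau^\circ$, then $e=\pi_\tau\nabla f_t(x)$ is non-zero. On a small neighbourhood of $(x,t)$ the derivative in direction $e$ does not vanish, and every face that meets this neighbourhood contains $\tau$. Cover $\mathcal L$ by finitely many such neighbourhoods, with vectors $e_n$. Choose smooth functions $\phi_n$ supported in them with $\sum_n\phi_n=1$ near $\mathcal L$, and set
\[
X_t=-\sum_n\phi_n\frac{\partial_tf_t}{e_n\cdot\nabla f_t}\,e_n.
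\]
This vector field is tangent to every face at each of its points. By induction on the dimension, its flow preserves all faces. Near $\mathcal L$ we have $\partial_tf_t+X_t\cdot\nabla f_t=0$. Thus a trajectory in $K$ either stays in $\{f_t=u\}$ or never meets it, and the time-one map has the required properties.
\end{proof}

The following bound uses the polynomial approximation argument of Lerario and Stecconi \cite{LS21}. We write $Q^+$ for the set of points within distance $1$ of $Q$.

\begin{lemma}\label{lem:compl}
Let $k\geq2$. For every piece $P\subseteq Q$ and every smooth $f$ with $\varrho_P(f)>0$,
\[
b_P(f)\leq C\big(1+\|f\|_{k,Q^+}/\varrho_P(f)\big)^{d/(k-1)},
\]
where $C$ depends only on $d$, $k$ and the cardinality of $U$.
\end{lemma}
\begin{proof}
Apply the Jackson theorem \cite[Theorem 1]{BBL02} to $f$ times a cut-off function. For every $n\geq1$ it gives a polynomial $p$ of degree at most $n$ with $\|f-p\|_{1,Q}\leq Cn^{1-k}\|f\|_{k,Q^+}$. Take the least $n$ for which this bound is below $\varrho_P(f)$. Then $b_P(f)=b_P(p)$ by Lemma \ref{lem:iso}.

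By \cite[Theorem 3]{M64}, a subset of $\R^d$ defined by non-strict polynomial inequalities whose degrees sum to $D$ has total Betti number at most $\frac12(D+2)(D+1)^{d-1}$. So $h(Z_u(p)\cap\tau)\leq Cn^d$ for every face $\tau$. The same bound for $\tau^\circ$ follows from \eqref{eq:les} by induction on $\dim\tau$.
\end{proof}

The same approximation reduces the measurability of our quantities to the case of polynomials. With integrals over the flats that meet $Q_w$, let
\begin{align*}
\bar b_w(f)&=\int b_{Q_w\cap E}(f)\,\mu(\dd E),\\
\Psi_w(f,f')&=\int\big(b_{Q_w\cap E}(f)+b_{Q_w\cap E}(f')\big)\one\{\varrho_{Q_w\cap E}(f)\leq\|f-f'\|_{1,Q_w}\}\,\mu(\dd E).
\end{align*}
These flats have finite $\mu$-measure. We call a smooth $f$ \emph{regular} if, for all $w$, we have $\bar b_w(f)<\infty$ and $\varrho_{Q_w\cap E}(f)>0$ for $\mu$-almost all such $E$. We call $Q_w$ \emph{pivotal} for $(f,f')$ if $\varrho_{Q_w}(f)\leq\|f-f'\|_{1,Q_w}$. In this case $\Psi_w(f,f')\geq1$.

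\begin{lemma}\label{lem:comp}
Let $\Phi\in\mathcal C(U)$ and let $f,f'$ be regular. The following holds with a constant $C$ depending only on $\Phi$ and $d$.
\begin{enumerate}[label=\alph*)]
\item For windows $G\subseteq W$, where $G$ may be empty, $|\Phi(f,W)-\Phi(f,G)|\leq C\sum_{w\in[W]\setminus[G]}\bar b_w(f)$.
\item For every window $W$, $|\Phi(f,W)-\Phi(f',W)|\leq C\sum_{w\in[W]}\Psi_w(f,f')$.
\item If $\sum_{w\in\Z^d}\Psi_w(f,f')<\infty$, then $\Phi(f,W)-\Phi(f',W)$ converges as $W\uparrow\R^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider an intrinsic volume. We have $\chi(Z_u\cap W\cap E)=\sum_\tau\chi(Z_u\cap\tau^\circ\cap E)$, where $\tau$ runs over the faces of the lattice cubes in $W$. If $\tau\subseteq Q_w$, then $\tau^\circ\cap E$ is empty or the relative interior of a face of $Q_w\cap E$. So the term for $\tau$ is bounded by $b_{Q_w\cap E}$. By Lemma \ref{lem:iso}, it is the same for $f$ and $f'$ unless the indicator in $\Psi_w$ equals one. Integration over $E$ gives a) and b), and c) follows from absolute convergence.

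By \eqref{eq:pers} and induction on $i$, it remains to treat $\Phi(f,W)=h^i(Y\cap W)$ with $Y=Z_u$ or $Y=Z_{u'}\setminus Z_u$. The set $W\setminus G$ is a disjoint union of open faces of the cubes $Q_w$ with $w\in[W]\setminus[G]$. Hence \eqref{eq:les} yields
\[
|h^i(Y\cap W)-h^i(Y\cap G)|\leq h(Y\cap(W\setminus G))\leq\sum_{w\in[W]\setminus[G]}b_{Q_w}(f),
\]
which proves a). For b), apply this bound to $f$ and to $f'$, with $G$ the union of the non-pivotal cubes of $W$. Lemma \ref{lem:iso} shows that $\Phi(f,G)=\Phi(f',G)$.

For c) we use monotonicity of ranks, in the spirit of \cite{HST18}. Choose $r$ such that $\Lambda_r$ contains all pivotal cubes. For $W\supseteq\Lambda_{r+1}$ let $G_W=W\setminus\Lambda_r^\circ$, so that $\Phi(f,G_W)=\Phi(f',G_W)$. With the connecting maps $\partial_W^i:H^i_c(Y\cap G_W)\to H_c^{i+1}(Y\cap\Lambda_r^\circ)$, we have
\[
h^i(Y\cap W)-h^i(Y\cap G_W)=h^i(Y\cap\Lambda_r^\circ)-\rk\partial_W^{i-1}-\rk\partial_W^i.
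\]
If $W\subseteq W'$, then $\partial^i_{W'}$ factors through $\partial_W^i$ by naturality. The ranks are therefore finite and non-increasing in $W$, and hence eventually constant. The same holds for $f'$.
\end{proof}

\subsection{A quantitative Sard theorem}
Yomdin \cite{Y83} bounded the set of almost critical values of a smooth map by combining Taylor approximation with semialgebraic geometry; see also \cite{YC04}. We need a parametric version for two equations with different tolerances. The point is that the bound contains the product of the tolerances. It is proved by Yomdin's method in Appendix \ref{app}.

\begin{theorem}\label{thm:sard}
Let $\ell\in\{1,2\}$, $k\geq2d+3$ and $\kappa,\delta_1,\dots,\delta_\ell\in(0,1]$. Let $T\subset\R^\ell$ be a unit cube. For $i\leq\ell$, let $B_i\subset\R^{n_i}$ be a cube of side $2\sqrt d$, where $0\leq n_i\leq d$, and let $F_i:B_i\times T\to\R$ have $C^k$ norm at most $1$. Let $T_*$ be the set of all $t\in T$ for which there are points $x_i\in B_i$ with
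\[
|F_i(x_i,t)|\leq\delta_i,\quad|\nabla_xF_i(x_i,t)|\leq\delta_i\quad(i\leq\ell),\qquad\big|\det\big(\partial_{t_j}F_i(x_i,t)\big)_{i,j\leq\ell}\big|\geq\kappa.
\]
Then, with $C$ depending only on $d$ and $k$,
\[
\lambda_\ell(T_*)\leq C\kappa^{-2}\big(\min_i\delta_i\big)^{-(2d+2)/(k-1)}\prod_{i\leq\ell}\delta_i.
\]
\end{theorem}

\subsection{Normal approximation by resampling}
Let $\eta_v$ be the part of $\eta$ with positions in the cell $v+[0,1)^d$. Let $\eta^{(v)}$ be obtained from $\eta$ by replacing $\eta_v$ with an independent copy. We write $\preceq$ for the lexicographic order on $\Z^d$. The next lemma is an $L^2$ form of the martingale argument of \cite{P01,PY01,BMM24}.

\begin{lemma}\label{lem:clt}
Let $F(W)=F(\eta,W)$ be square integrable functionals with values in a separable Hilbert space, invariant under simultaneous lattice translations of $\eta$ and $W$. Put $\Delta_v(W)=F(\eta,W)-F(\eta^{(v)},W)$. Assume that $\Delta_0(W)\to\Delta_0$ in $L^2$ as $W\uparrow\R^d$. Assume also that there is a summable $q:\Z^d\times\Z^d\to[0,\infty)$ with
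\begin{equation}\label{eq:q}
\E\|\Delta_0(W)\|^2\leq\sum_{w,w'\in[W]}q(w,w')\quad\text{for all windows }W.
\end{equation}
Let $M_0=\E[\Delta_0\mid\eta_w,\,w\preceq0]$. Then $|W_n|^{-1/2}(F(W_n)-\E F(W_n))$ converges in distribution to the centred Gaussian element with the covariance of $M_0$, and its second moment converges to $\E\|M_0\|^2$. Moreover, $M_0=0$ almost surely if and only if $\Delta_0=0$ almost surely.
\end{lemma}
\begin{proof}
Let $F(W)=\sum_AF_A(W)$ be the orthogonal Hoeffding decomposition with respect to the independent variables $\eta_v$, indexed by the finite sets $A\subset\Z^d$. Then
\[
\E[\Delta_v(W)\mid\eta]=\sum_{A\ni v}F_A(W),\qquad\E[\Delta_v(W)\mid\eta_w,\,w\preceq v]=\sum_{A:\max A=v}F_A(W).
\]
So $F_A(W)$ has an $L^2$ limit $F_A$ for every $A\neq\emptyset$, and $F_{A+v}$ is the translate of $F_A$. Let $\Delta_v$ and $M_v=\sum_{\max A=v}F_A$ be the translates of $\Delta_0$ and $M_0$. If $M_0=0$, then all $F_A$ vanish, and $\E\|\Delta_0\|^2=2\sum_{A\ni0}\E\|F_A\|^2=0$. The converse is clear.

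By orthogonality and Jensen's inequality,
\[
\E\Big\|F(W_n)-\E F(W_n)-\sum_{v\in[W_n]}M_v\Big\|^2\leq\sum_{v\in[W_n]}\E\|\Delta_v(W_n)-\Delta_v\|^2+\sum_{v\notin[W_n]}\E\|\Delta_v(W_n)\|^2.
\]
The terms of the first sum are uniformly bounded, and they are small when $v$ is far from $\partial W_n$. So this sum is $o(|W_n|)$. The second sum is at most
\[
\sum_{w,w'}q(w,w')\,\#\{v\notin[W_n]:v+w\in[W_n]\},
\]
which is $o(|W_n|)$ by dominated convergence. As the $M_v$ are orthogonal, the second moment converges as claimed.

Now let $M_v^r$ be the projection of $\E[M_v\mid\eta_w,\,|w-v|\leq r]$ onto the span of the first $r$ vectors of an orthonormal basis. The variables $M_v-M_v^r$ are again orthogonal. Hence
\[
|W_n|^{-1}\,\E\Big\|\sum_{v\in[W_n]}(M_v-M_v^r)\Big\|^2=\E\|M_0-M_0^r\|^2,
\]
which tends to $0$ as $r\to\infty$. For fixed $r$, the field $(M_v^r)$ is stationary, finite-dimensional, finitely dependent and uncorrelated. The classical central limit theorem for such fields completes the proof.
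\end{proof}

\section{Main results}
In Theorems \ref{thm:mean}, \ref{thm:var} and \ref{thm:clt}\,a), $U$ is a finite set of admissible levels and $\Phi\in\mathcal C(U)$. We abbreviate $\Phi(W)=\Phi(f_\eta,W)$ and $Z_u=Z_u(f_\eta)$. We begin with the expectation.

\begin{theorem}\label{thm:mean}
The field $f_\eta$ is almost surely regular, and $\Phi(W)$ has finite moments of all orders. The limit of $\E[\Phi(W_n)]/|W_n|$ exists and does not depend on the sequence $(W_n)$.
\end{theorem}

The variance is governed by the cost of resampling a single cell.

\begin{theorem}\label{thm:var}
As $W\uparrow\R^d$, the difference $\Phi(f_\eta,W)-\Phi(f_{\eta^{(0)}},W)$ converges almost surely and in $L^2$ to a limit $\Delta_0$. Moreover,
\[
\lim_{n\to\infty}\frac{\Var[\Phi(W_n)]}{|W_n|}=\sigma^2(\Phi):=\E\big[\E[\Delta_0\mid\eta_w,\,w\preceq0]^2\big]<\infty,
\]
and $\sigma^2(\Phi)=0$ if and only if $\Delta_0=0$ almost surely.
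\end{theorem}

For the positivity of the variance, let $J=\int g_m(x,a)\,\dd x$, regarded as a random variable under $\lambda_1\otimes\Q$. If $U\subset(0,\infty)$ and $\xi$ is finite, the excursion sets of $f_\xi$ are compact. We then write $\Phi(\xi)$ for the common value of $\Phi(f_\xi,W)$ for all large $W$.

\begin{prop}\label{prop:pos}
Assume that \textup{(H)} holds or that every level in $U$ satisfies \textup{(N)}.
\begin{enumerate}[label=\alph*)]
\item Let $U=\{u\}$ and $\Phi(W)=\beta_i(Z_u\cap W)$ with $0\leq i\leq d-1$. Assume that $\p(J>0)>0$ if $u\geq0$, and that $\p(J<0)>0$ if $u\leq0$. Then $\sigma^2(\Phi)>0$.
\item Let $U\subset(0,\infty)$ and $\Phi\in\mathcal C(U)$. Assume that, for some $n$, there is a set of positive $\lambda^n$-measure of $n$-point configurations $\xi$ such that $U$ consists of regular values of $f_\xi$ and $\Phi(\xi)\neq0$. Then $\sigma^2(\Phi)>0$.
\end{enumerate}
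\end{prop}

\begin{example}
Let $g\geq0$ be a non-zero deterministic radial kernel whose radial derivative is negative wherever $x\neq0$ and $g(x)>0$. Let $u>0$ satisfy (H) or (N). For large $n$, the sets $\{ng\geq u\}$ are balls with distinct radii. On a ball, a non-trivial linear combination of $V_0,\dots,V_d$ is a non-zero polynomial in the radius. It is therefore non-zero on one of these balls, and it stays so when the $n$ points are moved slightly away from the origin. By part b), the asymptotic covariance matrix of $(V_0,\dots,V_d)$ is positive definite.
\end{example}

Our main result is the following central limit theorem.

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:A} for some $\alpha>d$.
\begin{enumerate}[label=\alph*)]
\item As $n\to\infty$,
\[
\frac{\Phi(W_n)-\E[\Phi(W_n)]}{\sqrt{|W_n|}}\overset{d}{\longrightarrow}N(0,\sigma^2(\Phi)).
\]
Consequently, all Betti numbers, persistent Betti numbers and intrinsic volumes at finitely many admissible levels are jointly asymptotically normal.
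\item Assume \textup{(H)} or $\alpha>2d$, and let $I$ be a bounded interval. Let $\Phi^u(W)$ be $\beta_i(Z_u\cap W)$ or $V_j(Z_u\cap W)$. Then the random functions
\[
u\mapsto|W_n|^{-1/2}\big(\Phi^u(W_n)-\E[\Phi^u(W_n)]\big)
\]
converge in distribution in $L^2(I)$ to a centred Gaussian element.
\end{enumerate}
\end{theorem}

For instance, take the kernel $\pm(1+|x|^2)^{-\alpha/2}$ with a symmetric random sign and any $\alpha>d$. Then, at every level $u\in\R$, each of $\beta_0,\dots,\beta_{d-1}$ has variance of volume order and a non-degenerate Gaussian limit.

The kernels of \cite{T24} are not smooth, so they fall outside \eqref{eq:A}. The topological results nevertheless hold for them, under the moment condition used there for additive functionals.

\begin{theorem}\label{thm:poly}
Instead of \eqref{eq:A}, assume the model of \cite{T24}: each $g_m:\R^d\to[0,\infty)$ is continuous and concave on its support $K_m$, which is a convex body with interior points. Assume that $\int V_j(K_m)^2\,\Q(\dd m)<\infty$ for $j=1,\dots,d$. Let $\Phi$ be a linear combination of persistent Betti numbers at arbitrary positive levels. Then the limit in Theorem \ref{thm:mean} exists, and Theorems \ref{thm:var} and \ref{thm:clt}\,a) hold for $\Phi$. Moreover, $\beta_i(Z_u\cap W)$ has positive asymptotic variance for all $u>0$ and $0\leq i\leq d-1$.
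\end{theorem}

\begin{rema}
Unlike the results for additive functionals in \cite{L19,T24}, ours come without a rate of convergence. We also do not claim that Theorem \ref{thm:clt}\,b) holds in the Skorokhod topology.
\end{rema}

\section{Proofs}
By Lemmas \ref{lem:comp} and \ref{lem:clt}, the main task is to show that $\sum_w\Psi_w(f_\eta,f_{\eta^{(0)}})$ is square integrable. We first estimate the probability that $\varrho_P$ is small. We write $O(\kappa^\infty)$ for a quantity that is at most $C_p\kappa^p$ for all $p\in\N$ and $\kappa\in(0,1]$.

\subsection{Almost critical points}\label{sec:small}
For Proposition \ref{prop:pos} we need slightly more general fields. In this subsection let
\[
f=f_{\eta\cap S}+\psi,
\]
where $S\subseteq\XX$ is measurable and $\psi$ is a deterministic smooth function with $\|\psi\|_{k,\R^d}<\infty$ for all $k$. We say that $f$ is \emph{transversal} on a lattice cube $Q$ if
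\begin{equation}\label{eq:T}
\p\big(\exists\,x\in Q:\ \dist(f(x),U)\leq\kappa\text{ and }|\hn g_z(x)|\leq\kappa\text{ for all }z\in\eta\cap S\big)=O(\kappa^\infty).
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}[label=\alph*)]
\item Under \textup{(H)}, the field $f_\eta$ is transversal on every lattice cube.
\item If all levels in $U$ satisfy \textup{(N)}, there is $c_*>0$ such that $f$ is transversal on $Q$ whenever $|\psi|\leq c_*$ on $Q$.
\end{enumerate}
In both cases the constants in \eqref{eq:T} do not depend on $Q$, $S$ or $\psi$.
\end{lemma}
\begin{proof}
For a) let $r_\kappa=(\log(1/\kappa))^{1/s}$. A point with $m\in\MM_0$ and $r_0\leq\dist(y,Q)<r_\kappa-\sqrt d$ satisfies $|\hn g_z|>\kappa$ on all of $Q$. For small $\kappa$, the probability that there is no such point is at most $\exp(-cr_\kappa^d)$. This is $O(\kappa^\infty)$ because $s<d$.

For b) it suffices to treat one level $u$. Put $c_*=\dist(u,\Sigma)/4$ and $r=\kappa^{-\nu/(2d)}$. Outside an event of probability $O(\kappa^\infty)$, two things hold. First, at most $c_*\kappa^{-\nu}/K_0$ points lie within distance $r$ of $Q$, since their number has $L^p$ norm $O(\kappa^{-\nu/2})$ for every $p$. Second, by \eqref{eq:tail}, the sum of $|g_z|$ over the remaining points is at most $c_*$ on $Q$. If in addition $|\hn g_z(x)|\leq\kappa$ for all $z\in\eta\cap S$, then (N) gives $\dist(f(x),\Sigma)\leq3c_*$. Hence $|f(x)-u|\geq c_*$, which exceeds $\kappa$ when $\kappa$ is small.
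\end{proof}

The next proposition is the central estimate.

\begin{prop}\label{prop:small}
Let $f$ be transversal on the lattice cubes $Q$ and $Q'$. Let $P\subseteq Q$ and $P'\subseteq Q'$ be pieces, and let $\eps\in(0,1)$.
\begin{enumerate}[label=\alph*)]
\item For all $\delta>0$, $\ \p(\varrho_P(f)\leq\delta)\leq C\delta^{1-\eps}$.
\item If $0<\delta'\leq\min\{\delta,1\}$ and $\dist(Q,Q')\geq(\delta')^{-\eps}$, then
\[
\p(\varrho_P(f)\leq\delta,\ \varrho_{P'}(f)\leq\delta')\leq C\delta(\delta')^{1-\eps}.
\]
\end{enumerate}
The constant $C$ depends only on the model, on $\eps$, on the constants in \eqref{eq:T}, and on upper bounds for $\#U$, $\max_{u\in U}|u|$ and the norms $\|\psi\|_{k,\R^d}$.
\end{prop}
\begin{proof}
Let $\theta=\eps/(8d+16)$ and choose $k\geq2d+3$ with $(2d+2)/(k-1)\leq\eps/2$. We prove b) using a), and explain at the end how the same argument gives a). We may assume that $\delta'$ is small. Put $\kappa=(\delta')^\theta$. If $\delta>\kappa$, then a) bounds the probability by $C(\delta')^{1-\theta}\leq C\delta(\delta')^{1-2\theta}$. So let $\delta\leq\kappa$.

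\emph{Step 1: a good event.} We require the following for $Q$, and likewise for $Q'$:
\begin{enumerate}[label=(\roman*)]
\item the event in \eqref{eq:T} does not occur;
\item $\mathcal A_k(Q)\leq\kappa^{-1}$;
\item every $z\in\eta$ with $\sup_Q|\hn g_z|>\kappa$ has $A_k(m)\leq\kappa^{-1}$.
\end{enumerate}
A point that violates (iii) lies within distance $(A_k(m)/\kappa)^{1/\alpha}\leq A_k(m)^{2/\alpha}$ of $Q$. The expected number of such points is at most $C\int A_k^2\one\{A_k>\kappa^{-1}\}\,\dd\Q=O(\kappa^\infty)$. Together with \eqref{eq:T} and \eqref{eq:tail}, this shows that the good event fails with probability $O(\kappa^\infty)$. This is at most $C(\delta')^2\leq C\delta\delta'$.

\emph{Step 2: two points that move the field.} Suppose that the good event occurs, that $\varrho_P(f)\leq\delta$ and that $\varrho_{P'}(f)\leq\delta'$. Then there are faces $\tau$ of $P$ and $\tau'$ of $P'$, levels $u,u'\in U$ and points $x\in\tau$, $x'\in\tau'$ with
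\begin{equation}\label{eq:crit}
\max\{|f(x)-u|,|\pi_\tau\nabla f(x)|\}\leq\delta,\qquad\max\{|f(x')-u'|,|\pi_{\tau'}\nabla f(x')|\}\leq\delta'.
\end{equation}
By (i), there are $z=(y,a,m)$ and $z'=(y',a',m')$ in $\eta\cap S$ with $|\hn g_z(x)|>\kappa$ and $|\hn g_{z'}(x')|>\kappa$. By (iii),
\begin{equation}\label{eq:wit}
A_k(m),\,A_k(m')\leq\kappa^{-1},\qquad\dist(y,Q),\,\dist(y',Q')\leq\kappa^{-2}.
\end{equation}
Since $\dist(Q,Q')\geq\kappa^{-4}$, the points $z$ and $z'$ are distinct, and $|\hn g_z(x')|$ and $|\hn g_{z'}(x)|$ are at most $2\kappa^3$.

Choose a coordinate $t_1$ of $(y,a)$ and a coordinate $t_2$ of $(y',a')$ such that $|\partial_{t_1}g_z(x)|$ and $|\partial_{t_2}g_{z'}(x')|$ are at least $\kappa/\sqrt{d+1}$. Regard $f$ as a function of these two coordinates as well. Then
\begin{equation}\label{eq:jac}
\Big|\det\frac{\partial(f(x),f(x'))}{\partial(t_1,t_2)}\Big|\geq\frac{\kappa^2}{d+1}-4\kappa^6\geq c\kappa^2.
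\end{equation}

\emph{Step 3: counting such pairs.} There are boundedly many choices of faces, levels and coordinates, and we fix one. It suffices to bound the expected number of pairs $(z,z')$ of distinct points of $\eta\cap S$ for which (ii) and \eqref{eq:wit} hold, and for which \eqref{eq:crit} and \eqref{eq:jac} hold for some $x\in\tau$, $x'\in\tau'$. By the Mecke formula \cite[Theorem 4.4]{LP18}, this expectation is the $\lambda^2$-integral over $S^2$ of the probability that these properties hold after $z$ and $z'$ are added to $\eta$.

Fix $\eta$, the marks $m,m'$ and all coordinates of $z,z'$ other than $t=(t_1,t_2)$. Adding points increases $\mathcal A_k$, so we may assume that $\eta$ itself satisfies (ii). Let $t$ range over a unit square $T$. Let $B_1\supseteq\tau$ and $B_2\supseteq\tau'$ be cubes of side $2\sqrt d$ in the affine hulls of these faces. On $B_1\times T$ and $B_2\times T$ define
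\[
F_1=c\kappa\,(f_{\eta\cap S}+\psi+g_z+g_{z'}-u),\qquad F_2=c\kappa\,(f_{\eta\cap S}+\psi+g_z+g_{z'}-u').
\]
By (ii) and \eqref{eq:wit}, these functions have $C^k$ norm at most $1$ if $c$ is small. Conditions \eqref{eq:crit} and \eqref{eq:jac} imply the conditions of Theorem \ref{thm:sard}, with tolerances $\delta,\delta'$ and with a constant times $\kappa^4$ as the lower bound for the determinant. So the relevant $t\in T$ have measure at most $C\kappa^{-8}\delta(\delta')^{1-\eps/2}$.

By \eqref{eq:wit}, summing over the squares $T$ and integrating over the other coordinates costs a factor $C\kappa^{-4d}$. Since $\kappa^{-4d-8}=(\delta')^{-\eps/2}$, this proves b).

For a), we may assume that $\delta$ is small. Take $\kappa=\delta^\theta$ and carry out Steps 1--3 with one cube, one point and $\ell=1$. No separation is needed, and the resulting bound is $O(\kappa^\infty)+C\kappa^{-2d-4}\delta^{1-\eps/2}\leq C\delta^{1-\eps}$.
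\end{proof}

Part a) implies that $\E[\varrho_P(f)^{-1/2}]\leq C$. Given $p\in\N$, we apply Lemma \ref{lem:compl} with $pd/(k-1)\leq1/4$, followed by the Cauchy--Schwarz inequality and \eqref{eq:tail}. Under the assumptions of Proposition \ref{prop:small}, and with the same uniformity, this gives
\begin{equation}\label{eq:mom}
\E[b_P(f)^p]\leq C_p.
\end{equation}

Without transversality we can still use the level as a parameter. Write $\varrho_P^u$ for $\varrho_P$ with $U=\{u\}$, and let $I$ be a bounded interval. On each face of $P$, apply Theorem \ref{thm:sard} with $\ell=1$, $F_1(x,u)=\kappa(f_\eta(x)-u)$ and $\kappa=c/\mathcal A_k(Q)$. For $k$ large, the set of $u\in I$ with $\varrho_P^u(f_\eta)\leq\delta$ then has measure at most $C\mathcal A_k(Q)^2\delta^{1-\eps}$. Hence, for all $\eps\in(0,1)$ and $\delta>0$,
\begin{equation}\label{eq:avg}
\int_Ip_u(\delta)\,\dd u\leq C_{I,\eps}\,\delta^{1-\eps},\qquad\text{where}\quad p_u(\delta)=\int\p(\varrho^u_{Q_0\cap E}(f_\eta)\leq\delta)\,\mu(\dd E).
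\end{equation}
We define the set $\mathcal N$ in (G) as the complement of the set of levels $u$ that satisfy
\begin{equation}\label{eq:gen}
\sup_{\delta>0}\,\delta^{\eps-1}p_u(\delta)<\infty\quad\text{for all }\eps\in(0,1).
\end{equation}
By \eqref{eq:avg} with $\eps/2$, the series $\sum_{n\ge0}2^{n(1-\eps)}p_u(2^{-n})$ is integrable over $I$. So $\mathcal N$ is a null set. By Proposition \ref{prop:small}, it contains no level that satisfies (H) or (N).

\subsection{Expectation}
\begin{proof}[Proof of Theorem \ref{thm:mean}]
Every admissible level satisfies \eqref{eq:gen}, and $\varrho_P=\min_{u\in U}\varrho_P^u$. The argument for \eqref{eq:mom}, applied to the finite measure $\p\otimes\mu$ on the flats meeting $Q_0$, therefore gives
\begin{equation}\label{eq:mom2}
\int\E[b_{Q_0\cap E}(f_\eta)^p]\,\mu(\dd E)<\infty\quad\text{for all }p\in\N.
\end{equation}
Thus $f_\eta$ is almost surely regular, and $\bar b_0(f_\eta)$ has all moments. By Lemma \ref{lem:comp}\,a) with $G=\emptyset$, so does $\Phi(W)$.

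For $r\geq2$, let $G_n$ be the union of those blocks $rv+[0,r-1]^d$, $v\in\Z^d$, that lie in $W_n$. The blocks are disjoint, so $\Phi(G_n)$ is the sum of their contributions. There are $(r^{-d}+o(1))|W_n|$ of them, and at most $(d/r+o(1))|W_n|$ lattice cubes of $W_n$ are not in $G_n$. By Lemma \ref{lem:comp}\,a),
\[
\limsup_{n\to\infty}\Big|\frac{\E[\Phi(W_n)]}{|W_n|}-\frac{\E[\Phi([0,r-1]^d)]}{r^d}\Big|\leq\frac Cr.
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

\subsection{Variance}
Put $\omega(w)=(1+|w|)^{-\alpha}$.

\begin{lemma}\label{lem:L2}
Let $U$ consist of admissible levels and let $\Psi_w=\Psi_w(f_\eta,f_{\eta^{(0)}})$. Then
\[
\sum_{w,w'\in\Z^d}\E[\Psi_w\Psi_{w'}]<\infty.
\]
\end{lemma}
\begin{proof}
We have $\|f_\eta-f_{\eta^{(0)}}\|_{1,Q_w}\leq\Theta\,\omega(w)$, where $\Theta$ is a constant times the sum of $A_1(m)$ over the old and new points of the resampled cell. All moments of $\Theta$ are finite. Also, $f_{\eta^{(0)}}$ has the same law as $f_\eta$.

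Suppose first that $\alpha>2d$. Split according to whether $\Theta\leq\omega(w)^{-\eps}$. Then \eqref{eq:gen} gives
\[
\int\p\big(\varrho_{Q_w\cap E}(f_\eta)\leq\Theta\omega(w)\big)\,\mu(\dd E)\leq C\omega(w)^{1-2\eps}.
\]
By H\"older's inequality and \eqref{eq:mom2}, $\E[\Psi_w^2]\leq C\omega(w)^{1-3\eps}$. So $\sum_w\|\Psi_w\|_{L^2}<\infty$ for small $\eps$, which proves the claim.

If $\alpha\leq2d$, every level in $U$ satisfies (H) or (N), so $f_\eta$ is transversal on all lattice cubes. Let $|w|\leq|w'|$, and let $P\subseteq Q_w$ and $P'\subseteq Q_{w'}$ be pieces. Consider the event
\[
\mathcal E=\{\varrho_P(f_\eta)\leq\Theta\omega(w),\ \varrho_{P'}(f_\eta)\leq\Theta\omega(w')\}.
\]
We have $\p(\Theta>\omega(w')^{-\eps})\leq C\omega(w')^2\leq C\omega(w)\omega(w')$. Outside this event, $\mathcal E$ implies the event of Proposition \ref{prop:small}\,b) with
\[
\delta=\omega(w)\omega(w')^{-\eps},\qquad\delta'=\omega(w')^{1-\eps}.
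\]
If $\dist(Q_w,Q_{w'})\geq\omega(w')^{-\eps}$, we conclude that $\p(\mathcal E)\leq C\omega(w)\omega(w')^{1-3\eps}$. In any case, part a) gives $\p(\mathcal E)\leq C\omega(w')^{1-2\eps}$. H\"older's inequality, \eqref{eq:mom} and integration over the two flats now yield
\[
\E[\Psi_w\Psi_{w'}]\leq\begin{cases}C\omega(w)^{1-\eps}\omega(w')^{1-4\eps}&\text{if }\dist(Q_w,Q_{w'})\geq\omega(w')^{-\eps},\\ C\omega(w')^{1-3\eps}&\text{otherwise.}\end{cases}
\]
For each $w'$, the second case occurs for at most $C\omega(w')^{-d\eps}$ values of $w$. Therefore
\[
\sum_{w,w'}\E[\Psi_w\Psi_{w'}]\leq C\Big(\sum_w\omega(w)^{1-4\eps}\Big)^2+C\sum_{w}\omega(w)^{1-(d+3)\eps}.
\]
This is finite for small $\eps$, because $\alpha>d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Lemma \ref{lem:L2}, $\sum_w\Psi_w$ belongs to $L^2$. By Lemma \ref{lem:comp}\,b) and c), $\Delta_0(W)$ is dominated by a multiple of this sum and converges almost surely. Hence it converges in $L^2$. Moreover, \eqref{eq:q} holds with $q(w,w')=C\,\E[\Psi_w\Psi_{w'}]$. So Lemma \ref{lem:clt} applies to $F(W)=\Phi(W)$.
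\end{proof}

As in \cite{PY01,L19,T24}, we deduce positivity of the variance from a local modification that changes the functional. Here the modification affects the field everywhere, and we must rule out that distant changes cancel the local one.

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Let $\alpha'=(\alpha+d)/2$.

\emph{Step 1: emptying a box.} Fix $L\geq1$. Under (H), take it so large that $\Q(\MM_0\cap\{A_0\leq L\})>0$. For $R\in\N$ let
\[
S_R=\{z:\ y\notin\Lambda_R,\ A_0(m)\leq L(1+\dist(y,\Lambda_R))^{\alpha-\alpha'}\},\qquad\eta^R=\eta\cap S_R.
\]
By \eqref{eq:A}, $\lambda(\XX\setminus S_R)<\infty$. So the law of $\eta^R$ is that of $\eta$ conditioned on an event of positive probability.

Under (N), Lemma \ref{lem:T}\,b) applies to $f_{\eta^R}+\psi$. Under (H) we need a substitute. Fix $c_1,D_0>0$, let $Q$ be a lattice cube and put $D=\dist(Q,\R^d\setminus\Lambda_R)$. We claim that $f_{\eta^R}+\psi$ is transversal on $Q$, with constants independent of $R$, $Q$ and $\psi$, provided that
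\begin{equation}\label{eq:deep}
D<D_0\quad\text{or}\quad\dist(\psi(x),U)\geq2c_1\text{ for all }x\in Q.
\end{equation}
Let $\kappa$ be small and let $r_\kappa$ be as in the proof of Lemma \ref{lem:T}. If $D\leq r_\kappa/4$, the complement of $\Lambda_R$ contains a half-space within distance $r_\kappa/4$ of $Q$. The points of $S_R$ considered in that proof then have measure at least $cr_\kappa^d$, and the same argument applies.

If $D>r_\kappa/4$, then by \eqref{eq:deep} the event in \eqref{eq:T} forces
\[
c_1\leq\sup_Q|f_{\eta^R}|\leq L\sum_{z\in\eta:\,\dist(y,Q)\geq D}(1+\dist(y,Q))^{-\alpha'}.
\]
The exponential Markov inequality with parameter $D^{\alpha'}/L$ bounds the probability of this by $\exp(-c_1D^{\alpha'}/L+CD^d)$. Since $\alpha'>d>s$, this is $O(\kappa^\infty)$, and the claim follows.

\emph{Step 2: raising and lowering the field.} Suppose that $\p(J>0)>0$. The functions $(1+|x|)^{\alpha'}g_m(x,a)$ lie in the separable space $C_0(\R^d)$. Choosing a suitable point in the support of their law, we find a continuous $g_+$ with integral $J_+>0$ and the following property. For every $\eps>0$, the pairs $(a,m)$ with
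\[
|g_m(x,a)-g_+(x)|\leq\eps(1+|x|)^{-\alpha'}\quad\text{for all }x
\]
have positive measure. Fix a small $\eps$, and pass to a subset $\MM_+$ of these pairs that has positive measure and on which every $A_k$ is bounded.

For a window $A$ and $N\in\N$, divide $A$ into cubes of side $1/N$. Let $\zeta_+(A,N)$ consist of one uniformly distributed point in each of them, with marks drawn from $\lambda_1\otimes\Q$ conditioned on $\MM_+$, all independently. Then $N^{-d}f_{\zeta_+(A,N)}$ is within $C\eps$ of a Riemann sum for $g_+$. Hence there are $N_0$, $D_0$ and $C_k$, independent of $A$, such that for all $N\geq N_0$,
\begin{equation}\label{eq:block}
\begin{aligned}
f_{\zeta_+(A,N)}(x)&\geq N^dJ_+/2&&\text{if }\dist(x,\R^d\setminus A)\geq D_0,\\
|\nabla^kf_{\zeta_+(A,N)}(x)|&\leq C_kN^d(1+\dist(x,A))^{d-\alpha}&&\text{for all }x\text{ and }k\geq0.
\end{aligned}
\end{equation}
If $\p(J<0)>0$, we define $\zeta_-(A,N)$ in the same way, with the opposite sign.

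\emph{Step 3: the modification.} We choose a background configuration $\zeta_R$ and a configuration $\xi$ that does not depend on $R$. They are independent of each other and of $\eta$. Let $\zeta_R=\emptyset$, except in case a) with $u=0$, where $\zeta_R=\zeta_+(\Lambda_R,N_0)$. This exceptional case occurs only under (H), because $0\in\Sigma$.

In case b), pass to a subset of the given set of configurations that has finite positive measure, on which the positions and all $A_k$ are bounded, and on which $|\Phi(\xi)|\geq c_0$ for some $c_0\in(0,1]$. Let $\xi$ be distributed according to $\lambda^n$ conditioned on this subset.

In case a) put $c_0=1$. Take linked spheres $\Gamma$ and $\Gamma'$ of dimensions $i$ and $d-i-1$. Every compact set that contains $\Gamma$ and misses $\Gamma'$ has non-zero reduced cohomology in degree $i$. If $u>0$, let $\xi=\zeta_+(A,N)$, where $A$ is the union of the lattice cubes within distance $D_0$ of $\Gamma$. If $u\leq0$, let $\xi=\zeta_-(A,N)$, where $A$ is built around $\Gamma'$ instead. First choose $N$ large, and then scale the spheres so that they are far apart. By \eqref{eq:block} there is $c_1>0$ such that, for all large $R$,
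\begin{equation}\label{eq:link}
f_{\zeta_R}+f_\xi\geq u+2c_1\ \text{ on }\Gamma,\qquad f_{\zeta_R}+f_\xi\leq u-2c_1\ \text{ on }\Gamma'.
\end{equation}
In both cases we take $c_1$ so small that $\dist(f_{\zeta_R}(x),U)\geq3c_1$ whenever $\dist(x,\R^d\setminus\Lambda_R)\geq D_0$. Under (N) we also require $c_1\leq c_*$.

\emph{Step 4: the modification changes $\Phi$.} Let $f=f_{\eta^R}+f_{\zeta_R}$ and $f'=f+f_\xi$. Their laws are absolutely continuous with respect to that of $f_\eta$, so both are almost surely regular. We have $\|f_\xi\|_{1,Q_w}\leq C\omega(w)$. Let $r$ be so large that $|f_\xi|\leq c_1$ outside $\Lambda_r^\circ$ and, in case a), $\Gamma\cup\Gamma'\subset\Lambda_r^\circ$.

Condition on $\zeta_R$ and $\xi$. By Step 1, $f$ and $f'$ are transversal on all $Q_w$ with $w\notin[\Lambda_r]$, with uniform constants. Proposition \ref{prop:small}\,a), \eqref{eq:mom} and H\"older's inequality give $\E[\Psi_w(f,f')]\leq C\omega(w)^{1-\eps}$ for these $w$. Consequently,
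\begin{equation}\label{eq:far}
\lim_{r\to\infty}\ \sup_{R}\ \E\sum_{w\notin[\Lambda_r]}\Psi_w(f,f')=0.
\end{equation}
For fixed $r$, \eqref{eq:tail} shows that $\|f_{\eta^R}\|_{2,\Lambda_r}\to0$ in probability as $R\to\infty$. In case b) this implies $\Phi(f',\Lambda_r)\to\Phi(\xi)$ in probability. For the persistent Betti numbers this follows from the isotopy argument of Lemma \ref{lem:iso}, applied to the single cube $\Lambda_r$. For the intrinsic volumes it follows from their $C^2$-continuity at regular values.

We now choose first $r$ and then $R$ large, so that the following hold simultaneously with probability at least $1/2$:
\begin{enumerate}[label=(\roman*)]
\item no cube outside $\Lambda_r$ is pivotal, and $|\Phi(f',G)-\Phi(f,G)|\leq c_0/4$ for all windows $G$ disjoint from $\Lambda_r^\circ$;
\item $|f_{\eta^R}|\leq c_1$ on $\Lambda_r$;
\item in case b), $|\Phi(f',\Lambda_r)|\geq c_0/2$.
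\end{enumerate}
Here (i) uses \eqref{eq:far} and Lemma \ref{lem:comp}\,b). We claim that on this event
\begin{equation}\label{eq:cost}
|\Phi(f',W)-\Phi(f,W)|\geq c_0/4\quad\text{for all }W\supseteq\Lambda_{r+1}.
\end{equation}
Put $G=W\setminus\Lambda_r^\circ$. In case a), \eqref{eq:link} and (ii) show that $Z_u(f')\cap\Lambda_r$ contains $\Gamma$ and misses $\Gamma'$. Hence
\begin{equation}\label{eq:cycle}
\beta_i(Z_u(f')\cap\Lambda_r)\geq\beta_i(\Lambda_r)+1.
\end{equation}

Suppose that $U\subset(0,\infty)$. Then $f<\min U$ on $\Lambda_r$ and $f'<\min U$ on $\partial\Lambda_r$. So
\[
\Phi(f',W)-\Phi(f,W)=\Phi(f',\Lambda_r)+\Phi(f',G)-\Phi(f,G).
\]
Now \eqref{eq:cost} follows from (i), together with (iii) or \eqref{eq:cycle}.

It remains to treat case a) with $u\leq0$. Then $f>u$ on $\Lambda_r$ and $f'>u$ on $\partial\Lambda_r$. Let
\[
O=\{f'<u\}\cap\Lambda_r,\qquad Y=(Z_u(f')\cap W)\cup\Lambda_r.
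\]
By (i), Lemma \ref{lem:iso} applies on $G$. The resulting homeomorphism preserves $\partial\Lambda_r$ and extends radially to $\Lambda_r$, so $Y$ is homeomorphic to $Z_u(f)\cap W$. The maps $H_c^j(O)\to H^j(Y)$ factor through $H_c^j(\Lambda_r^\circ)$. This space is zero for $j\neq d$, while $H^d(Y)=0$. So all these maps vanish, and \eqref{eq:les} gives
\[
\beta_i(Z_u(f')\cap W)=\beta_i(Y)+h^{i+1}(O).
\]
The same argument with $\Lambda_r$ in place of $Y$, combined with \eqref{eq:cycle}, gives $h^{i+1}(O)\geq1$. This proves \eqref{eq:cost}.

\emph{Step 5: conclusion.} Suppose that $\sigma^2(\Phi)=0$. Then $\Delta_0=0$ by Theorem \ref{thm:var}. Let $\tilde\eta$ be obtained from $\eta$ by resampling all cells in $\Lambda_R$. By the triangle inequality, $\Phi(f_\eta,W)-\Phi(f_{\tilde\eta},W)\to0$ in $L^2$ as $W\uparrow\R^d$. Each of the pairs
\[
(\eta^R,\ \eta^R\cup\zeta_R)\qquad\text{and}\qquad(\eta^R,\ \eta^R\cup\zeta_R\cup\xi)
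\]
has a law that is absolutely continuous with respect to the law of $(\eta,\tilde\eta)$. Hence $\Phi(f',W)-\Phi(f,W)\to0$ in probability, which contradicts \eqref{eq:cost}.
\end{proof}

\subsection{Central limit theorem}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
For a), the hypotheses of Lemma \ref{lem:clt} were verified in the proof of Theorem \ref{thm:var}. Joint convergence follows from the Cram\'er--Wold device, because $\mathcal C(U)$ is a vector space.

For b), write $\bar b_w^u$ and $\Psi_w^u$ for the quantities defined with $U=\{u\}$. We claim that
\[
\int_I\E[\bar b_0^u(f_\eta)^2]\,\dd u<\infty\qquad\text{and}\qquad\sum_{w,w'}\int_I\E[\Psi_w^u\Psi_{w'}^u]\,\dd u<\infty.
\]
If $\alpha>2d$, repeat the proof of \eqref{eq:mom2} and the first case of Lemma \ref{lem:L2} for the measure $\p\otimes\mu\otimes\dd u$, with \eqref{eq:avg} in place of \eqref{eq:gen}. Otherwise (H) holds. The constants in Lemma \ref{lem:T}\,a) do not depend on the level, so \eqref{eq:mom} and the bounds in the second case of Lemma \ref{lem:L2} are uniform in $u\in I$. This proves the claim.

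Thus $F(W)=(\Phi^u(W))_{u\in I}$ is a square integrable random element of $L^2(I)$. Lemma \ref{lem:comp} and dominated convergence with respect to $\p\otimes\dd u$ show that it satisfies the hypotheses of Lemma \ref{lem:clt}.
\end{proof}

\subsection{The polyconvex model}
\begin{proof}[Proof of Theorem \ref{thm:poly}]
We use the adaptive decomposition from \cite[Lemma 4.2 and its proof]{T24}, with the parameter $L=4d$. It covers a lattice cube $Q$ by a random family $\mathcal I$ of dyadic cubes with disjoint interiors, where $\E[|\mathcal I|^2]\leq C$. If at most two points are added to $\eta$, then for all $u>0$ and $D\in\mathcal I$ the set $Z_u\cap Q\cap D$ is a union of at most $2^{4d+2}$ compact convex sets.

Order the cubes of $\mathcal I$ by decreasing size as $D_1,D_2,\dots$. Each of them meets at most $3^d$ earlier ones. Let $\tau$ be a face of $Q$. Then $Z_u\cap\tau\cap D_n$ and its intersection with $D_1\cup\dots\cup D_{n-1}$ are unions of boundedly many compact convex sets. By the nerve theorem, their Betti numbers are bounded. Repeated use of \eqref{eq:les} gives $b_Q\leq C|\mathcal I|$. So $\E[b_Q^2]\leq C$, uniformly in the added points.

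Let $N_w$ be the number of old and new points of the resampled cell whose kernel support meets $Q_w$. We now call $Q_w$ pivotal if $N_w>0$, and we put
\[
\Psi_w=N_w\big(b_{Q_w}(f_\eta)+b_{Q_w}(f_{\eta^{(0)}})\big).
\]
The two fields agree on all non-pivotal cubes. So the topological part of the proof of Lemma \ref{lem:comp} applies, with the identity as homeomorphism and $b_{Q_w}$ in place of $\bar b_w$.

The number of lattice cubes that meet a translate of $K_m$ is at most $n(m)=C\sum_{j=0}^dV_j(K_m)$, by Steiner's formula. Apply the Mecke formula to the at most two points counted in $N_wN_{w'}$, and then the Cauchy--Schwarz inequality. This gives
\[
\sum_{w,w'}\E[\Psi_w\Psi_{w'}]\leq C\int n(m)^2\,\Q(\dd m)+C\Big(\int n(m)\,\Q(\dd m)\Big)^2<\infty.
\]
The limits of the expectation and the variance and the central limit theorem now follow as before.

For positivity, choose a set of marks of positive measure on which the supports are uniformly bounded and the kernels are bounded below by a positive constant on a fixed ball. Take linked spheres $\Gamma,\Gamma'$ of dimensions $i$ and $d-i-1$ that are far apart. As in Step 2 above, let $\xi$ consist of random points with these marks, placed on a fine grid around $\Gamma$. Then $f_\xi\geq u$ on $\Gamma$ and $f_\xi=0$ on $\Gamma'$, so $\beta_i(Z_u(f_\xi))\geq1$.

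Let $\Lambda_R^\circ$ contain all points and supports of $\xi$. With positive probability, no point of $\eta$ and no kernel support of $\eta$ meets $\Lambda_R$. On this event, adding $\xi$ increases $\beta_i(Z_u\cap W)$ by at least one for all $W\supseteq\Lambda_R$. Step 5 above shows that the asymptotic variance is positive.
\end{proof}

\appendix
\section{Appendix: Proof of the quantitative Sard theorem}\label{app}
We use three standard facts on semialgebraic sets \cite{vdD98}.
\begin{itemize}
\item A coordinate projection of a semialgebraic set has a semialgebraic section.
\item A semialgebraic map on a subset of $\R^\ell$ is $C^1$ on an open subset of $\R^\ell$ that exhausts its domain up to a null set.
\item In a semialgebraic family of sets, the finite members have uniformly bounded cardinality.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sard}]
Let $\delta=\min_i\delta_i$ and $r=c(\kappa\delta)^{1/(k-1)}$, where $c=c(d,k)$ is small. Cover $B_1\times\dots\times B_\ell\times T$ by at most $Cr^{-(2d+2)}$ products $B_1'\times\dots\times B_\ell'\times T'$ of subcubes of side at most $r$. Fix one such product. Let $p_i$ be a Taylor polynomial of degree $k-1$ of $F_i$ on $B_i'\times T'$. On this set, $F_i-p_i$ and its first derivatives are at most $Cc^{k-1}\kappa\delta$ in modulus. So, for small $c$, the conditions of the theorem imply
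\begin{equation}\label{eq:poly}
|p_i(x_i,t)|\leq2\delta_i,\qquad|\nabla_xp_i(x_i,t)|\leq2\delta_i,\qquad|\det(\partial_{t_j}p_i(x_i,t))|\geq\kappa/2.
\end{equation}
Let $T_*'$ be the set of $t\in T'$ for which \eqref{eq:poly} holds for some $x_i\in B_i'$. We claim that
\begin{equation}\label{eq:local}
\lambda_\ell(T_*')\leq C\kappa^{-1}\prod_{i\leq\ell}\delta_i.
\end{equation}

Conditions \eqref{eq:poly} and the constraints $x_i\in B_i'$, $t\in T'$ are semialgebraic jointly in $(x_1,\dots,x_\ell,t)$ and in the parameters. These parameters are the coefficients of the $p_i$, the corners of the cubes, $\kappa$ and the $\delta_i$. We can therefore select solutions $x_i(t)$, $t\in T_*'$, that depend semialgebraically on $t$ and on the parameters. After discarding a null set, $T_*'$ is open and the functions $x_i$ are $C^1$.

Put $G_i(t)=p_i(x_i(t),t)$. Consider a map $\phi=(\phi_1,\dots,\phi_\ell):T_*'\to\R^\ell$, where each $\phi_i$ is either $G_i$ or a coordinate $x_{i,n}$ of $x_i$. For dimensional reasons, almost all fibres of $\phi$ are finite. They belong to finitely many fixed semialgebraic families, so their cardinality is at most some $N=N(d,k)$. By the area formula,
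\begin{equation}\label{eq:area}
\int_{T_*'}|\det D\phi|\,\dd t\leq N\lambda_\ell(\phi(T_*'))\leq N\prod_{i:\,\phi_i=G_i}4\delta_i.
\end{equation}
The last step holds because $|G_i|\leq2\delta_i$ and each $x_{i,n}$ takes values in an interval of length at most $1$.

By the chain rule, the $i$-th row of the matrix in \eqref{eq:poly} is
\[
(\nabla_tp_i)(x_i(t),t)=\nabla G_i(t)-\sum_{n=1}^{n_i}(\partial_{x_n}p_i)(x_i(t),t)\,\nabla x_{i,n}(t).
\]
Expanding the determinant multilinearly gives at most $(d+1)^\ell$ terms. Each term is $\det D\phi$ for a map $\phi$ as above, multiplied by a coefficient of modulus at most $\prod_{i:\,\phi_i\neq G_i}2\delta_i$. Integrating over $T_*'$ and using \eqref{eq:poly} and \eqref{eq:area}, we obtain
\[
\frac\kappa2\,\lambda_\ell(T_*')\leq(d+1)^\ell N\prod_{i\leq\ell}4\delta_i,
\]
which is \eqref{eq:local}. Summing over all products of subcubes yields
\[
\lambda_\ell(T_*)\leq C\kappa^{-1}(\kappa\delta)^{-(2d+2)/(k-1)}\prod_{i\leq\ell}\delta_i.
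\]
Since $k\geq2d+3$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB09} F. Baccelli and B. B{\l}aszczyszyn. \emph{Stochastic Geometry and Wireless Networks, Volume I: Theory}. NOW Publishers, 2009.
\bibitem{BBL02} T. Bagby, L. Bos and N. Levenberg. Multivariate simultaneous approximation. \emph{Constr. Approx.} 18 (2002).
\bibitem{BMM24} D. Beliaev, M. McAuley and S. Muirhead. A central limit theorem for the number of excursion set components of Gaussian fields. \emph{Ann. Probab.} 52 (2024).
\bibitem{BD16} H. Bierm\'e and A. Desolneux. On the perimeter of excursion sets of shot noise random fields. \emph{Ann. Probab.} 44 (2016).
\bibitem{BST12} A. Bulinski, E. Spodarev and F. Timmermann. Central limit theorems for the excursion set volumes of weakly dependent random fields. \emph{Bernoulli} 18 (2012).
\bibitem{vdD98} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
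\bibitem{F59} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{HST18} Y. Hiraoka, T. Shirai and K. D. Trinh. Limit theorems for persistence diagrams. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{HL24} C. Hirsch and R. Lachi\`eze-Rey. Functional central limit theorem for topological functionals of Gaussian critical points. arXiv:2411.11429.
\bibitem{L19} R. Lachi\`eze-Rey. Normal convergence of nonlocalised geometric functionals and shot-noise excursions. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{LPY22} R. Lachi\`eze-Rey, G. Peccati and X. Yang. Quantitative two-scale stabilization on the Poisson space. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{LP18} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LS21} A. Lerario and M. Stecconi. What is the degree of a smooth hypersurface? arXiv:2010.14553.
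\bibitem{M26} M. McAuley. Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.
\bibitem{M64} J. Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.} 15 (1964).
\bibitem{NS16} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12 (2016).
\bibitem{Pa} D. Pabst. Betti numbers in the random connection model for higher-dimensional simplicial complexes and the Boolean model. \emph{Stochastic Process. Appl.}
\bibitem{P01} M. D. Penrose. A central limit theorem with applications to percolation, epidemics and Boolean models. \emph{Ann. Probab.} 29 (2001).
\bibitem{PY01} M. D. Penrose and J. E. Yukich. Central limit theorems for some graphs in computational geometry. \emph{Ann. Appl. Probab.} 11 (2001).
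\bibitem{T24} V. Trapp. Geometric functionals of polyconvex excursion sets of Poisson shot noise processes. arXiv:2405.06952.
\bibitem{YSA17} D. Yogeshwaran, E. Subag and R. J. Adler. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields} 167 (2017).
\bibitem{Y83} Y. Yomdin. The geometry of critical and near-critical values of differentiable mappings. \emph{Math. Ann.} 264 (1983).
\bibitem{YC04} Y. Yomdin and G. Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.
\end{thebibliography}
\end{document}
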